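\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RL}{\mathbb{R}}
\newcommand{\Laplace}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\top}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}

\title{Deterministic approximation of the sum of dependent lognormals without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $S_n=\e^{X_1}+\cdots+\e^{X_n}$ for jointly normal $X_i$ with bounded variances. We show that the Laplace transform $\Laplace(\theta)=\Exp\e^{-\theta S_n}$ can be computed deterministically, with relative error $\epsilon$, in time $\exp\{\Oh(\log^7(n/\epsilon))\}$ times a polynomial in the length of the input. The means, the correlations and $\theta>0$ are arbitrary, and no condition number enters. For each fixed relative error the distribution function is also computed in quasi-polynomial time, at every point including the far left tail. The estimators drive an implicit Langevin recursion with an explicit finite set of noise sequences. Their analysis rests on bounds for all derivatives of the recursion with respect to its noise, which do not depend on the dimension, the number of steps or the curvature of the potential. The method also covers marginal likelihoods in Poisson and logistic regression.
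\end{abstract}

\section{Introduction}

Sums of dependent lognormals describe the value of a portfolio, the average underlying an Asian option, and the interference in a wireless network. We write $S_n=\e^{X_1}+\cdots+\e^{X_n}$, where $(X_1,\dots,X_n)\sim\mathrm N(\mu,\Sigma)$ with $\Sigma$ positive definite. The quantities wanted in applications are the Laplace transform $\Laplace(\theta)$ and the distribution function $F(x)$. Both are often exponentially small in $n$, so it is the relative error of an approximation that matters.

The classical approximations replace $S_n$ by one lognormal \cite{fenton,schwartz}, and their error cannot be prescribed. Tail formulas such as those of Gulisashvili and Tankov \cite{gt} are limits for fixed $n$. Laub, Asmussen, Jensen and Rojas-Nandayapa \cite{lajr} write $\Laplace(\theta)=\widetilde\Laplace(\theta)I(\theta)$, where $\widetilde\Laplace$ is Laplace's approximation. They prove that $I(\theta)\to1$ as $\theta\to\infty$, and evaluate $I(\theta)$ by importance sampling. Their most accurate estimator is a deterministic one, in which the samples are replaced by Sobol points, but it comes with no error bound. The dimension is a real obstacle here: for i.i.d.\ summands, $I(\theta)$ and the relative second moment of the importance sampler are $n$th powers of their one-dimensional values. Further Monte Carlo estimators are given in \cite{botev}.

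A second line of work concerns integration in high dimension generally. Randomised algorithms integrate log-concave functions in polynomial time \cite{dfk,lv}. For deterministic algorithms with black-box access this is impossible \cite{bf}; see also \cite{hnuw} for smooth integrands. The deterministic results closest to ours that we know of are perturbative. Katsevich and Katsevich \cite{kk} expand Laplace-type integrals to all orders when the large parameter dominates the dimension. Barvinok \cite{barvinok} computes Gaussian expectations $\Exp\exp\{\sum_i\phi_i\}$ in quasi-polynomial time when the $\phi_i$ depend on few coordinates, overlap little and have small Lipschitz constants. Liu \cite{liu} drives the Langevin algorithm with low-discrepancy sequences for potentials with a Lipschitz gradient, and obtains a rate in the number of points under a bounded variation condition. None of these covers lognormal sums with general correlations and general $\theta$.

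This paper gives deterministic estimators with a guaranteed relative error for all correlations and all $\theta$. With $D=\Sigma^{-1}$, the integral to be computed is
\begin{equation}\label{eq:def}
\Laplace(\theta)=\frac{1}{\sqrt{(2\pi)^n\det\Sigma}}\int_{\RL^n}\e^{-h_\theta(x)}\dd x,\qquad
h_\theta(x)=\theta\sum_{i=1}^n\e^{\mu_i+x_i}+\frac12x^\tr Dx .
\end{equation}
The cost is quasi-polynomial in $n$ whenever the variances $\Sigma_{ii}$ are at most a power of $\log n$.

We run an implicit Langevin recursion, as studied for random noise in \cite{wibisono}, and drive it with a sum of moment-matching vectors. That noise is Kane's generator for threshold functions of polynomials \cite{kane,ost,km}. The recursion is not a polynomial, and two new arguments bridge the gap. First, an energy estimate shows that under \emph{normal} noise each state is very close to a polynomial of low degree, however stiff the potential. Second, we show that these polynomials still nearly solve the recursion under the \emph{deterministic} noise. Convexity then forces the true states to follow them.

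Section~\ref{S:approx} states the results and reduces \eqref{eq:def} to a standard form. Sections~\ref{S:langevin} and~\ref{S:noise} contain the two arguments, and Section~\ref{S:est} gives the estimators. We end with some remarks on what is left open.

\section{Approximating the Laplace transform}\label{S:approx}

The inputs are rational numbers of total bit length $B$, and $0<\epsilon<1/2$. Put $\sigma^2=\max\{1,\Sigma_{11},\dots,\Sigma_{nn}\}$.

\begin{thm}\label{T:L}
There is a deterministic algorithm which, given $\mu$, $\Sigma$, $\theta>0$ and $\epsilon$, computes $\log\Laplace(\theta)$ to within $\epsilon$ in time
\[ B^{\Oh(1)}\exp\big\{\Oh\big(\sigma^4(\sigma^2+\log(n/\epsilon))^7\big)\big\}. \]
\end{thm}

\begin{thm}\label{T:F}
There is a deterministic algorithm which, given $\mu$, $\Sigma$, $x>0$ and $\epsilon$, computes $\log F(x)$ to within $\epsilon$ in time
\[ B^{\Oh(1)}\exp\big\{\Oh\big(\epsilon^{-8}\sigma^4(\sigma^2+\log(n/\epsilon))^7\big)\big\}. \]
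\end{thm}

\begin{rem}\emph{On notation.}
All constants $C$, $C_i$ and all implied constants are absolute. We write $|\cdot|$ for the Euclidean norm of a vector or a tensor, so $|\nabla^jG|^2$ is the sum of the squares of all entries of the $j$th derivative of $G$. The $L^q$ norm of a random variable is $\|\cdot\|_q$. The letter $Z$ denotes a standard normal vector of the dimension required by the context. $\hfill\diamond$
\end{rem}

The proofs apply to a wider class of integrals. For $\sigma,M\ge1$, call a function $V(z)=\sum_{i=1}^m\phi_i(a_i^\tr z)$ on $\RL^n$ \emph{admissible} if $|a_i|\le\sigma$ and each $\phi_i$ is smooth and convex with
\begin{equation}\label{eq:adm}
\phi_i(0)=\phi_i'(0)=0,\qquad \phi_i''(0)\le M,\qquad |\phi_i^{(j+2)}|\le j!\,\phi_i''\quad(j\ge1).
\end{equation}
For $j=1$ the last condition is the self-concordance of Bach \cite{bach}. We put $U(z)=\frac12|z|^2+V(z)$, and let $\nu$ be the law with density proportional to $\e^{-U}$.

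\begin{thm}\label{T:gen}
For admissible $V$, the number $\log\Exp\e^{-V(Z)}$ can be computed deterministically to within $\epsilon$ using
\[ \exp\big\{\Oh\big(\sigma^4(\sigma^2+\log(nmM/\epsilon))^7\big)\big\} \]
arithmetic operations and evaluations of the $\phi_i$ and $\phi_i'$.
\end{thm}

The Hessian of $U$ can have condition number of order $mM\sigma^2$ at the origin, and can be unbounded elsewhere. The point of the theorem is that $m$ and $M$ enter only through their logarithms.

\begin{rem}
The last condition in \eqref{eq:adm} holds for $\e^u$. It also holds for $\log(1+\e^u)$: with $s=\e^u/(1+\e^u)$, differentiating $s^a(1-s)^b$ multiplies it by $a(1-s)-bs$, and $a(1-s)+bs\le\max\{a,b\}$. The conditions at the origin are met by expanding about the mode. Hence Theorem~\ref{T:gen} gives the marginal likelihood of Poisson and logistic regression with a normal prior and any design. There $\sigma^2$ bounds the prior variances of the linear predictors. $\hfill\diamond$
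\end{rem}

\begin{lem}\label{L:elem}
{\rm(i)} If $\phi$ is convex and satisfies \eqref{eq:adm}, then $\phi''\le M+|\phi'|\le3(M+\phi)$. In particular $|\nabla V|\le3\sigma(mM+V)$.

{\rm(ii)} If $H\ge0$ is convex on $\RL^n$, $H(0)=0$, and $\zeta$ has density proportional to $\e^{-H}$, then $\Exp\e^{H(\zeta)/2}\le2^n$.
\end{lem}

\begin{proof}
(i) By symmetry take $u\ge0$. Integrating $\phi'''\le\phi''$ shows that $y=M+\phi'$ satisfies $y'\le y$. For $u\le1$ this gives $y(u)\le\e M$. For $u\ge1$ it gives $M+\phi(u)\ge\int_{u-1}^uy\ge(1-\e^{-1})y(u)$.

(ii) Since $H(z/2)\le H(z)/2$, we have $\int\e^{-H/2}\le2^n\int\e^{-H}$.
\end{proof}

As in \cite{lajr}, let $x^*$ minimise $h_\theta$ and put $\lambda_i=\theta\e^{\mu_i+x_i^*}$. We apply Laplace's approximation only to the summands with very large $\lambda_i$. For small $\delta>0$ put $M=(n/\delta)^8$ and $\cI=\{i:\lambda_i>M\}$. Let $\Lambda_\cI$ be diagonal, with entries $\lambda_i$ on $\cI$ and $0$ elsewhere. Choose a square matrix $A$, with rows $a_i^\tr$, such that $AA^\tr=(D+\Lambda_\cI)^{-1}$. With $\varphi(u)=\e^u-1-u$, define
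\begin{equation}\label{eq:VW}
V(z)=\sum_{i\notin\cI}\lambda_i\varphi(a_i^\tr z),\qquad
W(z)=\sum_{i=1}^n\lambda_i+\lambda^\tr Az+\frac12\sum_{i\in\cI}\lambda_i(a_i^\tr z)^2+V(z).
\end{equation}
Let $S^\theta$ have the tilted law $\e^{-\theta s}F(\mathrm ds)/\Laplace(\theta)$.

\begin{prop}\label{P:reduce}
The function $V$ in \eqref{eq:VW} is admissible with $m=n$, and
\begin{equation}\label{eq:reduce}
\log\Laplace(\theta)=-h_\theta(x^*)-\tfrac12\log\det(I+\Sigma\Lambda_\cI)+\log\Exp\e^{-V(Z)}+\Oh(\delta).
\end{equation}
Moreover, $S^\theta$ and $\zeta\sim\nu$ can be coupled so that $\Prob(|\theta S^\theta-W(\zeta)|>C\delta)\le C\delta$.
\end{prop}

\begin{proof}
Since $(D+\Lambda_\cI)^{-1}\preceq\Sigma$ we have $|a_i|\le\sigma$, so $V$ is admissible (take $\phi_i=0$ on $\cI$). From $\nabla h_\theta(x^*)=0$ we get
\[ h_\theta(x^*+u)=h_\theta(x^*)+H(u),\qquad H(u)=\tfrac12u^\tr Du+\sum_i\lambda_i\varphi(u_i). \]
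Let $H_0$ be $H$ with $\varphi(u_i)$ replaced by $u_i^2/2$ for $i\in\cI$, so that $H_0(Az)=U(z)$. Put $r=2(n+\log(1/\delta))$ and $\Omega=\{\min(H,H_0)\le r\}$. By Lemma~\ref{L:elem}(ii), $\Omega$ carries at least a fraction $1-\delta$ of both $\int\e^{-H}$ and $\int\e^{-H_0}$. On $\Omega$ we have $u_i^2\le4r/\lambda_i\le1$ for $i\in\cI$, and therefore
\[ |H-H_0|\le\sum_{i\in\cI}\lambda_i|u_i|^3\le8nr^{3/2}M^{-1/2}=\Oh(\delta). \]
Thus the two integrals agree up to a factor $1+\Oh(\delta)$, and the two normalised densities are $\Oh(\delta)$ apart in total variation. The substitution $u=Az$ gives \eqref{eq:reduce}. Finally, $\theta S^\theta$ is distributed as $\sum_i\lambda_i\e^{u_i}$ under $\e^{-H}$, and this sum equals $W(A^{-1}u)+H(u)-H_0(u)$.
\end{proof}

\section{Behaviour of the Langevin recursion under normal noise}\label{S:langevin}

Fix an admissible $V$, a step size $\eta>0$ and a number of steps $T$. Put $N=nT$. For $\xi=(\xi_1,\dots,\xi_T)\in\RL^N$ define $z_s=z_s(\xi)$ by $z_0=0$ and
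\begin{equation}\label{eq:rec}
z_s+\eta\nabla U(z_s)=z_{s-1}+\sqrt{2\eta}\,\xi_s,\qquad s=1,\dots,T .
\end{equation}
Equivalently, $z_s$ minimises $U(z)+|z-z_{s-1}-\sqrt{2\eta}\,\xi_s|^2/(2\eta)$. It is a smooth function of $\xi$. Comparison with $z=z_{s-1}$ gives $U(z_s)\le U(z_{s-1})+|\xi_s|^2$, so
\begin{equation}\label{eq:crude}
U(z_s)\le|\xi|^2 .
\end{equation}
Suppose that another sequence $z'_s$ satisfies \eqref{eq:rec} with an extra term $r_s$ on the right. Since $\nabla^2U\succeq I$,
\begin{equation}\label{eq:stab}
(1+\eta)|z_s-z_s'|\le|z_{s-1}-z'_{s-1}|+|r_s| .
\end{equation}

Call a smooth function $G:\RL^N\to\RL$ \emph{regular} if, at every point, $|\nabla G|\le\sigma$ and $|\nabla^jG|\le j!\,(4\sigma)^j$ for all $j\ge1$.

\begin{prop}\label{P:deriv}
For all $s\le T$ and $|c|\le\sigma$, the function $\xi\mapsto c^\tr z_s(\xi)$ is regular.
\end{prop}

\begin{proof}
Fix $\xi$, and put $x_{is}=a_i^\tr z_s$ and $b_{is}=\sqrt{\eta\phi_i''(x_{is})}$. We begin with an energy estimate. Suppose that $v_0=0$ and
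\begin{equation}\label{eq:lin}
(1+\eta)v_s-v_{s-1}+\sum_ib_{is}^2a_ia_i^\tr v_s=\sqrt{2\eta}\,y_s+\sum_ib_{is}r_{is}a_i .
\end{equation}
Take the inner product with $2v_s$, and use
\begin{gather*}
2(v_s-v_{s-1})^\tr v_s\ge|v_s|^2-|v_{s-1}|^2,\qquad 2\sqrt{2\eta}\,y_s^\tr v_s\le|y_s|^2+2\eta|v_s|^2,\\
2b_{is}r_{is}a_i^\tr v_s\le r_{is}^2+b_{is}^2(a_i^\tr v_s)^2 .
\end{gather*}
Summing over $s\le t$ gives
\begin{equation}\label{eq:energy}
|v_t|^2+\sum_{s\le t}\sum_ib_{is}^2(a_i^\tr v_s)^2\le|y|^2+|r|^2 .
\end{equation}

Define $e_1=1$ and
\[ e_j=\sum_{\cP}(|\cP|-1)!\,\sigma^{|\cP|-1}\prod_{\cB\in\cP}e_{|\cB|}, \]
where $\cP$ runs over the partitions of $\{1,\dots,j\}$ into at least two blocks. We claim that for every tensor $\Theta\in(\RL^N)^{\otimes j}$, the vectors $v_s=\langle\nabla^jz_s,\Theta\rangle$ make the left side of \eqref{eq:energy} at most $e_j^2|\Theta|^2$, for every $t$. In particular $|\nabla^j(c^\tr z_t)|\le\sigma e_j$ when $|c|\le\sigma$.

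For $j=1$, differentiating \eqref{eq:rec} gives \eqref{eq:lin} with $y=\Theta$ and $r=0$. For $j\ge2$, Fa\`a di Bruno's formula and the last condition in \eqref{eq:adm} give \eqref{eq:lin} with $y=0$ and
\[ |r_{is}|\le\sum_\cP(|\cP|-1)!\;b_{is}\Big|\Big\langle\bigotimes_{\cB\in\cP}\nabla^{|\cB|}x_{is},\Theta\Big\rangle\Big| . \]
Here the factor belonging to $\cB$ occupies the slots in $\cB$. Fix $\cP$ and one block $\cB_1$. Let $\Theta_\iota$ be the slices of $\Theta$ obtained by fixing the indices outside $\cB_1$, so that $\sum_\iota|\Theta_\iota|^2=|\Theta|^2$. By Cauchy--Schwarz and the induction hypothesis,
\[ \Big\langle\bigotimes_{\cB}\nabla^{|\cB|}x_{is},\Theta\Big\rangle^2
\le\prod_{\cB\ne\cB_1}(\sigma e_{|\cB|})^2\sum_\iota\big\langle\nabla^{|\cB_1|}x_{is},\Theta_\iota\big\rangle^2 . \]
Multiply by $b_{is}^2$ and sum over $i$ and $s$. The induction hypothesis for the \emph{second} term in \eqref{eq:energy} bounds the resulting sum over $i,s,\iota$ by $e_{|\cB_1|}^2|\Theta|^2$. This is where the size of the $\phi_i''$ disappears. The triangle inequality now gives $|r|\le e_j|\Theta|$, and \eqref{eq:energy} proves the claim.

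It remains to bound $e_j$. The partial sums $E_j=\sum_{i\le j}\sigma e_i(4\sigma)^{-i}/i!$ satisfy $E_j\le\frac14+\sum_{l\ge2}E_{j-1}^l/l$. By induction $E_j\le\frac12$, so $\sigma e_j\le j!\,(4\sigma)^j$.
\end{proof}

Let $\cW$ consist of the functions $V(z)$, $c^\tr z$ and $(c^\tr z)^2$ with $|c|\le1$. Given an accuracy $\delta\in(0,1/2)$, we take from now on
\begin{equation}\label{eq:ell}
\ell=\sigma^2+\log(nmM/\delta),\qquad\eta=\e^{-C_1\ell},\qquad T=\lceil\eta^{-2}\rceil .
\end{equation}

\begin{prop}\label{P:bias}
If $C_1$ is large enough, then $Z$ and $\zeta\sim\nu$ can be coupled so that $\|w(z_T(Z))-w(\zeta)\|_2\le\delta$ for all $w\in\cW$.
\end{prop}

\begin{proof}
In this proof the implied constants do not depend on $C_1$. Let $\zeta_t$ be the stationary diffusion $\mathrm d\zeta_t=-\nabla U(\zeta_t)\dd t+\sqrt2\dd\mathsf B_t$, which is reversible with law $\nu$. Take $\xi_s=(\mathsf B_{s\eta}-\mathsf B_{(s-1)\eta})/\sqrt\eta$ and $\zeta=\zeta_{T\eta}$. The sequence $\zeta_{s\eta}$ satisfies \eqref{eq:rec} with the extra term
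\[ r_s=\int_{(s-1)\eta}^{s\eta}\big(\nabla U(\zeta_{s\eta})-\nabla U(\zeta_t)\big)\dd t . \]
Reversibility and the spectral theorem give $\Exp(f(\zeta_t)-f(\zeta_0))^2\le2t\,\Exp|\nabla f(\zeta)|^2$. By Lemma~\ref{L:elem}, $\|U(\zeta)\|_8\le Cn$ and $\|\nabla^2U(\zeta)\|_2\le\e^{\Oh(\ell)}$. Hence $\|r_s\|_2\le\e^{\Oh(\ell)}\eta^{3/2}$, and \eqref{eq:stab} yields
\[ \|z_T-\zeta\|_2\le(1+\eta)^{-T}\|\zeta\|_2+\e^{\Oh(\ell)}\sqrt\eta\le\e^{\Oh(\ell)}\sqrt\eta . \]

By Proposition~\ref{P:deriv}, $z_T$ is $1$-Lipschitz in $\xi$. By Lemma~\ref{L:elem}(i), $\log(mM+V)$ is $3\sigma$-Lipschitz. With probability more than $1/2$ we have $|z_T-\zeta|\le1$ and $U(\zeta)\le Cn$, so the medians of $\log(mM+V(z_T))$ and $|z_T|$ are $\Oh(\ell)$ and $\Oh(\sqrt n)$. Gaussian concentration shows that $V(z_T)$ and $|z_T|$ have eighth moments at most $\e^{\Oh(\ell)}$.

Each $w\in\cW$ is convex, so $|w(z)-w(z')|\le|z-z'|(|\nabla w(z)|+|\nabla w(z')|)$. Thus $w(z_T)-w(\zeta)$ has $L^1$ norm at most $\e^{\Oh(\ell)}\sqrt\eta$. Its $L^4$ norm is at most $\e^{\Oh(\ell)}$, so by H\"older's inequality its $L^2$ norm is at most $\e^{\Oh(\ell)}\eta^{1/6}\le\delta$.
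\end{proof}

\section{Behaviour of the recursion under moment-matching noise}\label{S:noise}

Let $K\ge3$ be an integer, and choose parameters with
\begin{equation}\label{eq:par}
\alpha=1000\sigma K,\quad d=\lceil\e^{21}\alpha^2\rceil,\quad \e^{10}\sqrt d\le\tau\le\e^K,\quad k=2Kd,\quad J=\lceil C_2K\tau^2\rceil .
\end{equation}
Throughout this section
\begin{equation}\label{eq:Y}
Y=(Y_1+\cdots+Y_J)/\sqrt J,
\end{equation}
where the $Y_l$ are independent vectors in $\RL^N$ whose moments up to degree $k$ are those of $Z$. Then $Y$ has these moments too. The choice $Y=Z$ is allowed. The appendix constructs $Y_l$ with at most $(N+1)^k$ values, and for this choice an expectation over $Y$ is an explicit finite sum.

Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $d$, in $L^2$ of the standard normal law. We use two facts about the Hermite expansion $G=\sum_lG_l$ of a scalar or vector valued function; see \cite{janson}. They are
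\begin{equation}\label{eq:herm}
\|\nabla^jG(Z)\|_2^2=\sum_ll(l-1)\cdots(l-j+1)\|G_l(Z)\|_2^2
\end{equation}
and the hypercontractive inequality $\|G_l(Z)\|_q\le q^{l/2}\|G_l(Z)\|_2=q^{l/2}|\Exp\nabla^lG(Z)|/\sqrt{l!}$ for $q\ge2$.

We also fix a decreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, with $|\chi^{(j)}|\le(6K)^j$ for $j\le2K$. It is obtained by convolving a step function with $2K+1$ uniform densities of width $1/(2K+1)$.

For a polynomial $p$ of degree at most $d$, put
\[ P=(\tau^{-j}\nabla^jp)_{j=1}^d,\qquad\kappa(p)=\Prob(|P(Z)|>1). \]
The first lemma is a variant of the hybrid argument of Kane \cite{kane}, in the form given by Kelley and Meka \cite{km}. We need a polynomial multiplier and an error governed by $\kappa(p)$, so we give the proof.

\begin{lem}\label{L:hybrid}
Let $C_2$ be large enough. If $p$ and $q$ have degree at most $d$, and $|g^{(j)}|\le(16K)^j$ for $0\le j\le K$, then
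\[ \big|\Exp\,g(p(Y))q(Y)-\Exp\,g(p(Z))q(Z)\big|\le2\big(\sqrt{\kappa(p)}+\e^{-10K}\big)\|q(Z)\|_2 . \]
\end{lem}

\begin{proof}
Put $\bar P=(p,P)$ and $\Phi(u_0,u)=g(u_0)\chi(|u|^2-1)$. We first show that
\begin{equation}\label{eq:hyb}
\big|\Exp\,\Phi(\bar P(Y))q(Y)-\Exp\,\Phi(\bar P(Z))q(Z)\big|\le\e^{-20K}\|q(Z)\|_2 .
\end{equation}
Replace the $Y_l$ by normal vectors one at a time. Conditionally on the other summands, one step compares the points $x+\Xi/\sqrt J$ for $\Xi=Y_l$ and $\Xi=Z$, with $x$ fixed. Below, $\bar P$, $P$ and $q$ are evaluated at this point, and expectations are over $\Xi$.

The mean of $\bar P$ is the same for both choices. The definition of $P$ gives $|\Exp\nabla^r\bar P|\le\tau^r|\Exp P|$ for $r\ge1$. So for $\Xi=Z$, hypercontractivity gives
\begin{equation}\label{eq:dev}
\|\bar P-\Exp\bar P\|_{2K}\le|\Exp P|\sum_{r\ge1}\big(\tau\sqrt{2K/J}\big)^r\le\beta|\Exp P|,\qquad\beta=\sqrt{8/C_2}.
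\end{equation}
The same holds for $\Xi=Y_l$, because $|\bar P-\Exp\bar P|^{2K}$ has degree at most $k$. There are now two cases.

Suppose that $|\Exp P|>4$. Then $\Phi(\bar P)\ne0$ forces $|P-\Exp P|\ge|\Exp P|/2$. By \eqref{eq:dev} and Markov's inequality, $\|\Phi(\bar P)\|_2\le(2\beta)^K$.

Suppose that $|\Exp P|\le4$. We expand $\Phi$ about $\Exp\bar P$ to degree $K-1$. On the support of $\Phi$ we have $2|u|\le3$. Hence the Taylor coefficients of $\Phi$ up to order $K$, at any point and in any unit direction, are dominated by those of $\exp\{16Kt+6K(3t+t^2)\}$. These are at most $\e^{40K}$. The remainder is therefore at most $\e^{40K}|\bar P-\Exp\bar P|^K$, which has $L^2$ norm at most $(4\e^{40}\beta)^K$.

In either case, one polynomial in $\Xi$ of degree at most $(K-1)d$ is within $(4\e^{40}\beta)^K$ of $\Phi(\bar P)$ in $L^2$ under both laws. Its product with $q$ has the same mean under both laws. We apply Cauchy--Schwarz and then average over $x$, noting that $q^2$ has the same mean at every stage. Each step changes the expectation by at most $2(4\e^{40}\beta)^K\|q(Z)\|_2$. Since $J\le2C_2\e^{3K}$ and $K\ge3$, the $J$ steps give \eqref{eq:hyb} when $C_2$ is large.

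Taking $g=q=1$ in \eqref{eq:hyb} shows that $1-\chi(|P|^2-1)$ has mean at most $\kappa(p)+\e^{-20K}$ at $Y$, as it does at $Z$. This function takes values in $[0,1]$, so Cauchy--Schwarz removes the cutoff from both terms of \eqref{eq:hyb} at the stated cost.
\end{proof}

For a general polynomial of unit variance, $\kappa(p)$ is only polynomially small in $\tau$. For the projection of a regular function it is exponentially small in $K$. It follows that $\Pi$ nearly commutes with composition at the point $Y$.

\begin{prop}\label{P:commute}
If $G$ is regular and $|g^{(j)}|\le(8K)^j$ for $0\le j\le2K$, then
\[ \big\|g\big((\Pi G)(Y)\big)-\big(\Pi(g\circ G)\big)(Y)\big\|_2\le\e^{-K}. \]
\end{prop}

\begin{proof}
Put $p=\Pi G$ and $q=\Pi(g\circ G)$. We have $|\nabla^jG|\le\alpha^j$ for $1\le j\le2K$. By Fa\`a di Bruno's formula, $|\nabla^{2K}(g\circ G)|/(2K)!$ is at most the coefficient of $t^{2K}$ in $\exp\{32K\sigma t/(1-4\sigma t)\}$. Evaluating this series at $t=1/(8\sigma)$ gives
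\[ |\nabla^{2K}(g\circ G)|\le(16\e^4\sigma K)^{2K}\le\alpha^{2K}. \]
For $H=G$ or $H=g\circ G$, and $0\le j\le K$, formula \eqref{eq:herm} now yields
\begin{equation}\label{eq:tail}
\|\nabla^j(H-\Pi H)(Z)\|_2^2\le(d-2K)^{-(2K-j)}\alpha^{4K}\le\alpha^{2j}\e^{-20K}.
\end{equation}
For $j>K$ it yields $\|\nabla^jp(Z)\|_2^2\le d^{j-1}\sigma^2\le d^j$.

The vector $(\tau^{-j}\nabla^jG)_{j\le K}$, padded with zeros, has length at most $1/2$ everywhere. At $Z$, its mean square distance from $P$ is at most
\[ \e^{-20K}\sum_{j\ge1}(\alpha/\tau)^{2j}+\sum_{j>K}\e^{-20j}\le\tfrac14\e^{-20K}. \]
Hence $\kappa(p)\le\e^{-20K}$.

By \eqref{eq:tail} with $j=0$, $\|g(p(Z))-q(Z)\|_2\le(8K+1)\e^{-10K}$. Expand $(g(p)-q)^2=g^2(p)-2g(p)q+q^2$. Lemma~\ref{L:hybrid} applies to the first two terms, with $\|q(Z)\|_2\le1$. The third has the same mean at $Y$ and $Z$. Therefore
\[ \Exp\big(g(p(Y))-q(Y)\big)^2\le(8K+1)^2\e^{-20K}+12\e^{-10K}\le\e^{-2K}.\qedhere \]
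\end{proof}

So far nothing has been said about $G(Y)$ itself, and an $L^2$ estimate such as \eqref{eq:tail} does not control a function on a finite set. We obtain this control from the equation that the states satisfy.

\begin{prop}\label{P:transfer}
Assume \eqref{eq:ell}, and let $K=\lceil C_3\ell\rceil$ with $C_3$ large enough. Then for every $w\in\cW$,
\begin{equation}\label{eq:transfer}
\Exp\big|w(z_T(Y))-\big(\Pi(w\circ z_T)\big)(Y)\big|\le\delta .
\end{equation}
Consequently $|\Exp\,w(z_T(Y))-\int w\dd\nu|\le2\delta$.
\end{prop}

\begin{proof}
In this proof the implied constants do not depend on $C_3$. Consider the pairs $(\psi,G)$ given by $(\phi_i',a_i^\tr z_s)$ and $(\phi_i,a_i^\tr z_T)$ for all $i,s$. If $w=(c^\tr z)^2$, add the pair $(u^2,c^\tr z_T)$. There are $\e^{\Oh(\ell)}$ pairs, and each $G$ is regular. We claim that, outside an event of probability $\e^{\Oh(\ell)-K/2}$, all pairs satisfy
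\begin{equation}\label{eq:pairs}
\big|\psi\big((\Pi G)(Y)\big)-\big(\Pi(\psi\circ G)\big)(Y)\big|\le\e^{-K/4}.
\end{equation}

Fix a pair and put $\bar G=\Exp G(Z)$. By \eqref{eq:crude} and Jensen's inequality, $\bar G^2\le2\sigma^2N$, and $\phi_i(\bar G)\le N$ for the pairs involving $\phi_i$. Also $\phi_i''(u)\le\phi_i''(\bar G)\e^{|u-\bar G|}$ by \eqref{eq:adm}. With Lemma~\ref{L:elem}(i) this gives
\[ |\psi^{(j)}(u)|\le\Gamma\,j!\,\e^{|u-\bar G|}\quad(j\ge0),\qquad\Gamma=\e^{\Oh(\ell)}. \]
Since $G$ is $\sigma$-Lipschitz, Gaussian concentration gives
\begin{equation}\label{eq:conc}
\Exp\e^{4|G(Z)-\bar G|}\le2\e^{8\sigma^2}=\e^{\Oh(\ell)}.
\end{equation}

Write $\chi_R(u)=\chi(|u-\bar G|-R)$ and take $R=K/2$. Proposition~\ref{P:commute} applies to $g=\chi_R\psi/(\Gamma\e^{R+1})$. By \eqref{eq:conc}, the discarded part $((1-\chi_R)\psi)(G(Z))$ has $L^2$ norm at most $\e^{\Oh(\ell)-K/2}$. So has its projection, at $Z$ and hence at $Y$. Therefore
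\[ \big\|(\chi_R\psi)\big((\Pi G)(Y)\big)-\big(\Pi(\psi\circ G)\big)(Y)\big\|_2\le\e^{\Oh(\ell)-K/2}. \]
In the same way, Proposition~\ref{P:commute} with $g=1-\chi_{R-1}$ and \eqref{eq:conc} give
\[ \Prob\big(|(\Pi G)(Y)-\bar G|>R\big)^{1/2}\le\e^{-K}+\|g(G(Z))\|_2\le\e^{\Oh(\ell)-K/2}. \]
Chebyshev's inequality and a union bound prove the claim.

Now put $p_s=\Pi z_s$, coordinatewise. Applying the linear map $\Pi$ to \eqref{eq:rec} gives the polynomial identity
\[ (1+\eta)p_s+\eta\sum_ia_i\,\Pi\big(\phi_i'(a_i^\tr z_s)\big)=p_{s-1}+\sqrt{2\eta}\,\xi_s . \]
On the event \eqref{eq:pairs}, the sequence $p_s(Y)$ therefore satisfies \eqref{eq:rec} for $\xi=Y$, with extra terms of size at most $m\sigma\e^{-K/4}$. By \eqref{eq:stab},
\[ |z_T(Y)-p_T(Y)|\le Tm\sigma\e^{-K/4}=\e^{\Oh(\ell)-K/4}. \]
Between these two points $|\nabla w|\le\e^{\Oh(\ell)}(1+|Y|^2)$, by \eqref{eq:crude} and Lemma~\ref{L:elem}(i). Moreover, \eqref{eq:pairs} shows that $w(p_T(Y))$ is within $m\e^{-K/4}$ of $(\Pi(w\circ z_T))(Y)$. So this event contributes at most $\e^{\Oh(\ell)-K/4}$ to \eqref{eq:transfer}.

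Both terms in \eqref{eq:transfer} have $L^2$ norm at most $\e^{\Oh(\ell)}$, by \eqref{eq:crude} and moment matching. By Cauchy--Schwarz the exceptional event also contributes at most $\e^{\Oh(\ell)-K/4}$. This proves \eqref{eq:transfer}. The last statement follows from $\Exp(\Pi(w\circ z_T))(Y)=\Exp\,w(z_T(Z))$ and Proposition~\ref{P:bias}.
\end{proof}

With this $K$, the finitely supported $Y$ of the appendix has at most
\begin{equation}\label{eq:size}
(N+1)^{kJ}=\exp\{\Oh(K^2d\tau^2\ell)\}=\exp\{\Oh(\sigma^4\ell^7\tau^2/d)\}
\end{equation}
values. The polynomials are used only in the analysis. The algorithms simply run \eqref{eq:rec} once for each value of $Y$.

\section{Estimators of $\Laplace(\theta)$ and $F(x)$}\label{S:est}

For the transform we use thermodynamic integration; see \cite{gm}.

\begin{proof}[Proof of Theorems~\ref{T:gen} and~\ref{T:L}]
For $0\le t\le1$ the function $tV$ is admissible. Let $\nu_t$ and $z_T^{t}$ be its law and its recursion, and put $v(t)=\int V\dd\nu_t$. Then
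\[ \log\Exp\e^{-V(Z)}=-\int_0^1v(t)\dd t . \]
The function $v$ is nonnegative and nonincreasing, as $-v'$ is a variance. Since $\phi_i(u)\le M\e^{|u|}$, we have $v(0)\le2mM\e^{\sigma^2/2}$. A Riemann sum with $R=\lceil4mM\e^{\sigma^2/2}/\epsilon\rceil$ points thus has error at most $\epsilon/2$.

Take $\delta=\epsilon/(4R)$ and $\tau=\e^{10}\sqrt d$, and use the estimator
\begin{equation}\label{eq:est}
-\frac1R\sum_{j=1}^R\Exp\,V\big(z_T^{j/R}(Y)\big).
\end{equation}
By Proposition~\ref{P:transfer} for $(j/R)V$, the $j$th expectation is within $2\delta R/j\le\epsilon/2$ of $v(j/R)$. The total error is at most $\epsilon$, and \eqref{eq:size} gives the cost in Theorem~\ref{T:gen}.

For Theorem~\ref{T:L}, apply Proposition~\ref{P:reduce} with its $\delta$ a small multiple of $\epsilon$, and insert \eqref{eq:est}, computed to within $\epsilon/2$, in \eqref{eq:reduce}. Here $\log M=\Oh(\log(n/\epsilon))$ for all $\theta$ and $\mu$. Rounding is treated in the appendix.
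\end{proof}

For the distribution function we invert the transform by tilting. Let $E$ be an independent standard exponential variable. A direct convolution shows that $\theta(S^\theta-x)+E$ has density
\begin{equation}\label{eq:rho}
\rho_\theta(u)=\frac{\e^{-\theta x-u}F(x+u/\theta)}{\Laplace(\theta)},\qquad\text{so that}\qquad F(x)=\e^{\theta x}\Laplace(\theta)\rho_\theta(0).
\end{equation}
Let $Q_\theta$ be its distribution function and $\omega^2=1+\Var(\theta S^\theta)$ its variance. Since $S_n$ is a convex function of a normal vector, Pr\'ekopa's theorem \cite{prekopa} shows that $F$, and hence $\rho_\theta$, is log-concave.

We use three standard facts about a log-concave density $\rho$ on $\RL$ with distribution function $Q$ and standard deviation $s$. It satisfies $\rho\le1/s$, its fourth central moment is at most $Cs^4$, and $\rho\circ Q^{-1}$ is concave on $(0,1)$; see \cite{bobkov,lv2}.

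\begin{prop}\label{P:law}
For small $\gamma>0$, apply Proposition~\ref{P:reduce} with $\delta=\gamma/n^4$. Apply Sections~\ref{S:langevin} and~\ref{S:noise} with the accuracy $\delta'=\gamma^2/(\sigma n^2M)$ and with $\tau=\e^{10}\gamma^{-2}\sqrt d$. Then
\[ \widehat Q_\theta(u)=\Prob\big(W(z_T(Y))-\theta x+E\le u\big) \]
satisfies $\sup_u|\widehat Q_\theta(u)-Q_\theta(u)|=\Oh(\gamma)$.
\end{prop}

\begin{proof}
Since $\gamma^{-2}\le\e^\ell$, this $\tau$ is allowed in \eqref{eq:par}. We first compare the size of $W$ with $\omega$. Write $W(z)=\sum_i\lambda_i+b^\tr z+W_1(z)$ with $b=A^\tr\lambda$. Since $\sum_{i\in\cI}\lambda_ia_ia_i^\tr\preceq I$, we have $0\le W_1\le U$, and so $\|W_1(\zeta)\|_4\le Cn$.

Put $c_0=\Exp\,\theta S^\theta$. By the coupling in Proposition~\ref{P:reduce}, with probability at least $1/2$ the variable $\sum_i\lambda_i+b^\tr\zeta$ lies within $Cn\omega$ of $c_0$. It is log-concave, so its standard deviation is $\Oh(n\omega)$, and $\|W(\zeta)-c_0\|_4=\Oh(n\omega)$. Using the coupling again,
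\begin{equation}\label{eq:varW}
\|W(\zeta)-c_0\|_2\le\omega+C\delta+\Oh(\delta^{1/4}n\omega)=\Oh(\omega).
\end{equation}
Integration by parts gives $|b|^2=\mathrm{Cov}(b^\tr\zeta,b^\tr\nabla U(\zeta))$, and Lemma~\ref{L:elem} gives $\|\nabla U(\zeta)\|_2=\Oh(\sigma nM)$. Hence $|b|=\Oh(\sigma n^2M\omega)$. Up to a constant, $W$ is therefore a linear combination of members of $\cW$ whose coefficients have absolute sum $\Oh(\gamma^2\omega/\delta')$.

Let $p=\Pi(W\circ z_T)$. Propositions~\ref{P:bias} and~\ref{P:transfer}, the latter for both $Y$ and $Z$, together with \eqref{eq:varW}, give
\[ \Var\,p(Z)=\Oh(\omega^2),\quad\|W(z_T(Y))-p(Y)\|_1=\Oh(\gamma^2\omega),\quad\|W(\zeta)-p(Z)\|_1=\Oh(\gamma^2\omega). \]
For $u\in\RL$ put $p_u=(p-u)/(\gamma\omega)$. By \eqref{eq:herm} and Markov's inequality,
\[ \kappa(p_u)\le\Var\,p_u(Z)\sum_{j\ge1}(d/\tau^2)^j=\Oh(\gamma^2). \]
Lemma~\ref{L:hybrid} with $g=\chi$ and $q=1$ now gives $\Prob(p(Y)\le u)\le\Prob(p(Z)\le u+\gamma\omega)+\Oh(\gamma)$, and likewise with $Y$ and $Z$ exchanged.

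Thus consecutive members of the list $W(z_T(Y))$, $p(Y)$, $p(Z)$, $W(\zeta)$, $\theta S^\theta$, after division by $\omega$, are within L\'evy distance $\Oh(\gamma)$. Adding the independent variable $E$ preserves this. The result follows because $\rho_\theta\le1/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:F}]
We may assume that $\epsilon$ is small. Take $\gamma=\epsilon^2$. By \eqref{eq:size}, computing $\widehat Q_\theta$ has the cost stated in the theorem.

We first find a $\theta$ for which $0$ is a central point of $\rho_\theta$. At $\theta_0=1/(4x)$ we have $Q_{\theta_0}(0)\le\Prob(E\le1/4)\le1/4$. In the other direction,
\[ 1-Q_\theta(0)\le\e^{-\theta x}/\Laplace(\theta)\le\e^{-\theta x/2}/F(x/2). \]
Integrating the normal density over a unit cube on which $S_n\le x/2$ gives $-\log F(x/2)\le2^{B^{\Oh(1)}}$. Hence $Q_{\theta_1}(0)\ge3/4$ for an explicit $\theta_1\le2^{B^{\Oh(1)}}$.

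The laws of $S^\theta+E/\theta$ form an exponential family, with densities proportional to $\e^{-\theta s}F(s)$. So for $\theta\ge\theta_0$,
\[ 0\le\frac{\partial}{\partial\theta}Q_\theta(0)\le\Exp\Big[S^{\theta_0}+\frac E{\theta_0}\Big]\le\frac{1-\log\Laplace(\theta_0)}{\theta_0}\le2^{B^{\Oh(1)}}, \]
where the third inequality uses the convexity of $\log\Laplace$. Bisection therefore finds a $\theta$ with $\widehat Q_\theta(0)\in[0.4,0.6]$ in $B^{\Oh(1)}$ steps. For this $\theta$ we have $Q_\theta(0)\in[1/3,2/3]$.

By a second bisection find $u>0$ with $\widehat Q_\theta(u)-\widehat Q_\theta(0)\in[\epsilon,2\epsilon]$. By Proposition~\ref{P:law}, this difference equals $(1+\Oh(\epsilon))\int_0^u\rho_\theta$. Since $\rho_\theta\circ Q_\theta^{-1}$ is positive and concave on $(0,1)$, we have $\rho_\theta=(1+\Oh(\epsilon))\rho_\theta(0)$ on $[0,u]$. With $\widehat\Laplace(\theta)$ from Theorem~\ref{T:L}, formula \eqref{eq:rho} shows that
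\[ \widehat F(x)=\e^{\theta x}\,\widehat\Laplace(\theta)\,\frac{\widehat Q_\theta(u)-\widehat Q_\theta(0)}{u} \]
has relative error $\Oh(\epsilon)$. Replacing $\epsilon$ by a small multiple of itself completes the proof.
\end{proof}

\section{Closing Remarks}

Neither the dimension nor the dependence forces a deterministic method for lognormal sums to take exponential time, even when relative accuracy is required for all $\theta$ and throughout the left tail. The variances may also grow slowly. For $\sigma^2=\Oh(\log n)$, as for a discretised log-correlated field, the exponent in Theorem~\ref{T:L} is $\Oh(\log^9(n/\epsilon))$.

These are complexity results. The constants are far too large for the point sets to be used as they stand, and we report no numerical experiments. We have not obtained polynomial time, a pointwise estimate of the density, or relative accuracy for $1-F(x)$. The exponent in Theorem~\ref{T:F} is polynomial in $1/\epsilon$ rather than in $\log(1/\epsilon)$. The main question left open is whether the dependence on $\sigma$ can be removed. For the parameters $(s\mu,s^2\Sigma)$, the transform tends to the orthant probability $\Prob(X_1<0,\dots,X_n<0)$ as $s\to\infty$. In that limit the recursion is no longer a smooth function of its noise, and the argument given here does not apply.

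\appendix
\section{Remaining steps in the proofs of Theorems~\ref{T:L}--\ref{T:gen}}

\emph{Construction of the noise.} In one dimension the Gauss--Hermite rule with $k+1$ nodes matches the normal moments up to degree $k$. Its nodes are $\Oh(\sqrt k)$, and its weights and the gaps between its nodes are at least $2^{-k^{\Oh(1)}}$. Round the nodes to $k^{\Oh(1)}$ bits and solve the Vandermonde system for new weights. These are positive and rational, and the moments are again matched exactly.

We add coordinates one at a time by recombination \cite{ll}. Take the product of the current rule with the one-dimensional rule. Its weights are a nonnegative solution of at most $(N+1)^k$ linear moment equations. Replace them by a basic nonnegative solution, which has at most $(N+1)^k$ nonzero entries. A basic solution is determined by its nodes and the normal moments, so bit lengths do not accumulate. This constructs the law of $Y_l$ in time $(N+1)^{\Oh(k)}$. Every value of $Y$ satisfies $|Y|\le\e^{\Oh(\ell)}$.

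\emph{Solving the recursion.} By \eqref{eq:crude}, each step of \eqref{eq:rec} minimises a strongly convex function over a ball of radius $\e^{\Oh(\ell)}$. On this ball the function and its first two derivatives are at most $\exp\{\e^{\Oh(\ell)}\}$. The ellipsoid method \cite{gls} finds the minimiser to $D_0$ binary digits in $(D_0\e^{\ell})^{\Oh(1)}$ operations. By \eqref{eq:stab}, the errors of different steps at most add up. The same applies to the errors caused by rounding the $a_i$, the $\lambda_i$ and $Y$.

\emph{The minimiser $x^*$.} Evaluating $h_\theta$ at $x_i=-\mu_i-\log\theta$ shows that $h_\theta(x^*)\le2^{B^{\Oh(1)}}$. On a sublevel set of this height, $|x|$, the Hessian of $h_\theta$ and its inverse are all at most $2^{B^{\Oh(1)}}$. So $x^*$, $\lambda$ and $A$ can be computed to $D_0$ digits in time $(BD_0)^{\Oh(1)}$. No exact comparison of $\lambda_i$ with $M$ is needed. Proposition~\ref{P:reduce} holds for any $\cI$ between $\{i:\lambda_i>2M\}$ and $\{i:\lambda_i>M\}$, with $2M$ in \eqref{eq:adm}. It is enough to work with $D_0=B^{\Oh(1)}\e^{\Oh(\ell)}$ digits throughout, and this is within the stated running times.

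\end{document}
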